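\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\n{\mathfrak n}
\newcommand\C{\mathbb C}
\newcommand\e{\epsilon}
\newcommand\ka{\kappa}
\newcommand\vac{\mathbf 1}
\newcommand\wt{\widetilde}
\newcommand\no[1]{{:}#1{:}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Kil}{Kil}

\begin{document}
\title[Conformal and collapsing levels]{Conformal and collapsing levels of $W$--algebras of classical type}
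\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple Lie algebra of type $A$, $B$, $C$ or $D$, and let $f\in\g$ be any nilpotent element. We first determine all non-critical levels $k$ at which the affine vertex subalgebra of the simple $W$--algebra $W_k(\g,f)$ is conformally embedded. We then determine all the collapsing levels, at which the two algebras coincide. Both answers are read off from one elementary function attached to $k$ and to the partition of $f$. For $\g=sl(N)$ the collapsing pairs $(f,k)$ form four explicit families.

The proofs carry the fusion rules argument of Adamovi\'c, M\"oseneder Frajria, Papi and Per\v se over to a $W$--superalgebra, obtained by adding to the partition parts whose multiplicity spaces have superdimension zero.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a simple Lie algebra, $f\in\g$ a nilpotent element, and $\g^\natural$ the centralizer of an $sl(2)$--triple through $f$. For $k\ne-h^\vee$, the fields of weight one in the simple $W$--algebra $W_k(\g,f)$ generate an affine vertex algebra $\mathcal V_k(\g^\natural)$. The level $k$ is {\it conformal} if no simple ideal of $\g^\natural$ is at its critical level and the Sugawara vector of $\mathcal V_k(\g^\natural)$ is the conformal vector of $W_k(\g,f)$. It is {\it collapsing} if $\mathcal V_k(\g^\natural)=W_k(\g,f)$.

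\begin{problem}[Conformality problem]\label{p1}
Given $\g$ and $f$, find all conformal levels.
\end{problem}

\begin{problem}[Collapsing problem]\label{p2}
Given $\g$ and $f$, find all collapsing levels.
\end{problem}

Collapsing levels are one of the main tools for studying affine vertex algebras at non-admissible levels. They also account for isomorphisms between vertex algebras of four-dimensional superconformal field theories \cite{XY}. The closest earlier results are the following.
\begin{itemize}
\item For minimal $f$, both problems were solved in \cite{AKMPP}, where collapsing levels were introduced.
\item Arakawa, van Ekeren and Moreau \cite{AvEM} posed Problem \ref{p2} for arbitrary $f$ and found many admissible collapsing levels. Further families are given in \cite{A7}.
\item Hook and rectangular partitions in type $A$ were treated in \cite{AMP1}. Two cases left there as conjectures were recently settled in \cite{AMP2}.
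\end{itemize}
To our knowledge, no classification was available for general $f$, even in type $A$. We solve both problems for all nilpotent elements of all classical Lie algebras, with no admissibility assumption. The exceptional Lie algebras are not treated.

Let $\g$ be $sl(N)$, $so(N)$ ($N\ge5$) or $sp(N)$, and set respectively
$$
\e=0,\ 1,\ -1,\qquad \ka=k+h^\vee,\ k+h^\vee,\ 2(k+h^\vee).
$$
Let $m_x$ be the number of Jordan blocks of $f$ of size $x$. We call $a$ a {\it part} if $m_a>0$. Put $\eta_x=(-1)^{x-1}\e$. A part $a$ contributes to $\g^\natural$ a factor $\g(E_a)$, equal to $gl(m_a)$, $so(m_a)$ or $sp(m_a)$ according as $\eta_a=0$, $1$ or $-1$. For integers $x\ge0$ define
\begin{equation}\label{F}
F(x)=x\ka-\sum_{y\ge1}\min(x,y)\,m_y+\e+\eta_x .
\end{equation}
Thus $F(0)=0$. If $a$ is a part, then $F(a)$ is the level of $\g(E_a)$, or twice the level if $\g(E_a)$ is symplectic. The values of $F$ at the other integers turn out to matter just as much.

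\begin{theorema}\label{T1}
A level $k\ne-h^\vee$ is conformal if and only if the following conditions hold.
\begin{itemize}
\item[(C1)] $F(a)+m_a-2\eta_a\ne0$ for each part $a$ with $\g(E_a)$ non-abelian.
\item[(C2)] Each part $a$ satisfies at least one of the following:
\begin{itemize}
\item[$\circ$] $F(a-1)F(a)F(a+1)=0$;
\item[$\circ$] $\e=0$ and $F(a)=1$;
\item[$\circ$] $\e=0$, $F(a)=-1$ and $m_a\ge2$;
\item[$\circ$] $\e\ne0$, $F(a)=\eta_a$ and $m_a\ge2$.
\end{itemize}
\item[(C3)] If $\ka=\sum_{y>x}m_y$ for an integer $x\ge0$, then $F(x)=0$ and $x+1$ is a part.
\end{itemize}
\end{theorema}

For $f\ne0$, condition (C2) at the largest part leaves at most five levels to test.

\begin{theorema}\label{T2}
A level $k\ne-h^\vee$ is collapsing if and only if it is conformal and the following conditions hold.
\begin{itemize}
\item[(C4)] For any two parts $a<b$ there is an integer $z\in[a,b]$ with $F(z)=0$.
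\item[(C5)] If $a$ is a part such that $(\g(E_a),F(a))$ is $(gl(2),-1)$ or $(so(2),1)$, then $F(a-1)F(a+1)=0$.
\end{itemize}
\end{theorema}

In type $A$ the solutions form a short list.

\begin{theorema}\label{T3}
Let $\g=sl(N)$ and $f\ne0$. The non-critical collapsing levels are exactly those in the following table, where exponents are non-negative integers.
\begin{center}
\begin{tabular}{clll}
&partition of $f$&$k+N$&conditions\\ \hline
$(1)$&$((z+1)^l,z^m,1^r)$&$(N-l)/z$&$z\ge1,\ r\ge1$\\
$(2)$&$((z+1)^l,z^m,(z-1)^r)$&$(N-l)/z$&$z\ge3,\ r\ge1$\\
$(3)$&$(q^m,1^r)$&$(N+1)/q$&$r+1$ divides $q$\\
$(4)$&$(q^m)$&$(N-1)/q$&$m\ge3$
\end{tabular}
\end{center}
\end{theorema}

Many members of these families occur in the papers quoted above. The main point of Theorem \ref{T3} is that there are no others.

Our method comes from the study of conformal embeddings in affine vertex superalgebras in \cite{AMPP}. There conformality is tested by comparing the conformal weight of a generator with its Casimir eigenvalue. Products of generators are then controlled by a fusion rules argument: most components of a tensor product cannot occur at the available conformal weight. A general $W$--algebra has generators of large weight whose products are not known explicitly, so this scheme does not apply to it directly. We therefore fill each gap in the partition with a part whose multiplicity space is $\C^{2|2}$. In the resulting $W$--superalgebra every $F(x)$ is the level of an affine vertex subalgebra. The generators we need become products of fields of weight $3/2$, and fusion rules determine their two-point functions. The Duflo--Serganova functor \cite{DS} brings the information back to the original algebra.

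Some ingredients have antecedents elsewhere. The Duflo--Serganova functor was applied to affine vertex superalgebras in \cite{GS}. Lemma \ref{test}\,(2) is a form of the collapsing criterion of \cite{AMP1}. Proposition \ref{product} extends a product formula known for minimal nilpotent elements \cite{AKMPP} and for subregular ones in type $A$ \cite{FS}. The function $\Theta_x$ of Section \ref{sec-conf} was suggested by the central charge of the Grassmannian cosets of \cite{EP}.

\section{Setup and preliminary results}

\subsection{Notation}
We allow superalgebras from the start. Let $\C^x=\C[f]/(f^x)$ be the $x$--dimensional irreducible module for $sl(2)=\langle e,h,f\rangle$, and let
$$
U=\bigoplus_{x\ge1}E_x\otimes\C^x
$$
be finite-dimensional. Here $E_x$ is a superspace of superdimension $m_x\ge0$, and $N=\sum xm_x$. If $\e\ne0$, then $E_x$ carries an even non-degenerate form of supersymmetry $\eta_x$, so that $U$ carries one of supersymmetry $\e$.

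We write $\g(\cdot)$ for $gl(\cdot)$ if $\e=0$, and for the Lie superalgebra of the form otherwise. From now on $\g=\g(U)$, so that $\g^\natural=\bigoplus\g(E_x)$. For $X\in\End U$ and $c,c'\in\g$, put
$$
\begin{array}{lll}
X^-=X,&(c|c')=\str(cc')&\text{if }\e=0,\\[2pt]
X^-=X-X^*,&(c|c')=\tfrac12\str(cc')&\text{if }\e\ne0,
\end{array}
$$
where $X^*$ is the adjoint of $X$. If $\e\ne0$, then $[X^-,Y^-]=[X,Y]^--[X,Y^*]^-$.

We grade $\g$ by $\frac12\ad h$. Let $\iota:\C^x\to\C^y$ be multiplication by $f^{y-x}$ if $y\ge x$, and the projection otherwise. The centralizer $\g^f$ is spanned by the elements
\begin{equation}\label{gf}
(\phi\otimes\iota f^j)^-,\qquad \phi\in\Hom(E_x,E_y),\quad 0\le j<\min(x,y),
\end{equation}
of degree $-j-|x-y|/2$. Those attached to a given unordered pair $\{x,y\}$ span the {\it block} $\g^f[x,y]$.

Besides \eqref{F}, we use
$$
\sigma_x=\ka-\sum_{y>x}m_y,\qquad N_x=\sum_{y\le x}ym_y,\qquad K_x=F(x)+m_x-2\eta_x .
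$$
The definitions give
\begin{gather}
F(x)=x\sigma_x-N_x+\e+\eta_x=x\sigma_{x-1}-N_{x-1}+\e+\eta_x,\label{F1}\\
F(x-1)=K_x-\sigma_x,\qquad F(x+1)=K_x+\sigma_{x-1}.\label{F2}
\end{gather}
If $\e=0$, then $F(x)/x-\ka$ is constant up to the smallest part and strictly increasing from there on. We call this property the {\it monotonicity} of $F$.

\subsection{$W$--algebras}
We attach to $\g$ the affine vertex algebra with cocycle $\ka(\cdot|\cdot)-\frac12\Kil_\g$, where $\Kil$ is the Killing form. Let $W$ be the corresponding universal $W$--algebra. For $\e\ne0$ this is $W^k(\g,f)$. For $\e=0$ it is $W^k(sl(U),f)$ tensored with a Heisenberg vertex algebra of level $N\ka$, and this factor does not affect Problems \ref{p1} and \ref{p2}. ``Generic'' means for all but finitely many $\ka$.

We use the following results of \cite{KRW} and \cite[Theorems 2.1 and 4.1]{KW}; see also \cite{DSK}.

\smallskip
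(W1) The BRST complex $(\mathcal C,d_{(0)})$ has a vertex subalgebra $\mathcal P$, freely generated by fields $J^{(c)}$ of weight $j+1$ ($c\in\g_{-j}$, $j\ge0$) and free fields $\Phi_c$ of weight $1/2$ ($c\in\g_{1/2}$). One has $J^{(c)}{}_{(0)}J^{(c')}=J^{([c,c'])}$ and $W=\mathcal P\cap\ker d_{(0)}$. The algebra $W$ is freely generated by fields $J^{\{v\}}$, $v\in\g^f$, which differ from $J^{(v)}$ by products and derivatives. Their construction involves no division by functions of $\ka$, so it can be performed over $\C[\ka]$.

\smallskip
(W2) The space $W_1$ of {\it currents} is identified with $\g^\natural$. Their zero modes give the natural action of $\g^\natural$, and their cocycle is
$$
\beta(c,c')=\ka(c|c')-\tfrac12\str_{\g_0\oplus\g_{1/2}}(\ad c\,\ad c').
$$

(W3) For $v\in\g_{-1/2}^f$, the field $J^{\{v\}}-J^{(v)}$ is given by a closed formula, the same for all $(\g,f)$. It consists of terms of type $\no{\Phi\Phi\Phi}$, $\no{J\Phi}$ and $\partial\Phi$, built from $v$ by means of brackets, the invariant form, supertraces and dual bases. The level enters only through the term $\pm\ka\,\partial\Phi_{[e,v]}$.

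\smallskip
Since $\g_0\oplus\g_{1/2}\cong\g^f$ as $\g^\natural$--modules, (W2) and \eqref{gf} give
\begin{equation}\label{beta}
\beta(c,c')=\begin{cases}
\sum_xF(x)\str(c_xc'_x)+\sum_{x,y}\min(x,y)\str c_x\,\str c'_y&\text{if }\e=0,\\[2pt]
\frac12\sum_xF(x)\str(c_xc'_x)&\text{if }\e\ne0.
\end{cases}
\end{equation}
For the second line, note that $\g^f[x,x]$ consists of $\lceil x/2\rceil$ copies of the skew-adjoint endomorphisms of $E_x$ and $\lfloor x/2\rfloor$ copies of the self-adjoint ones. Their supertrace forms are $m_x-2\eta_x$ and $m_x+2\eta_x$ times that of $E_x$.

For $\e=0$, let $\Id_x\in\g^\natural$ be the identity of $E_x$ and $\Id_{\le x}=\sum_{y\le x}\Id_y$. Then
\begin{equation}\label{betaId}
\beta(c,\Id_{\le x})=\sigma_x\sum_{y\le x}y\str c_y+N_x\sum_{y>x}\str c_y .
\end{equation}
If $\beta+\frac12\Kil_{\g^\natural}$ is non-degenerate, as it is generically, the affine subalgebra of $W$ has the Sugawara vector $\omega=\frac12\sum\no{c^ic_i}$, written in dual bases for this form.

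Let $\ka\ne0$. Then $W$ has a conformal vector $L$, and $W_0=\C\vac$, $W_{1/2}=0$, $L_1W_1=0$. Hence $W$ has an invariant bilinear form, whose radical is the maximal ideal $I$ \cite{Li,KMP}. For $u,w\in W_\Delta$ define the two-point function by
$$
\langle u,w\rangle\vac=u_{(2\Delta-1)}w .
$$
It vanishes if $u$ or $w$ lies in $I$. Conversely, a quasi-primary vector orthogonal to $W_\Delta$ lies in $I$. In particular $I\cap W_1$ is the radical of $\beta$.

We also use two standard properties of the correlation function $\langle u_1(z_1)\cdots u_r(z_r)\rangle$ of vectors of weights $\Delta_1,\dots,\Delta_r$. Put $z_{ij}=z_i-z_j$. First, it is a homogeneous rational function of degree $-\sum\Delta_i$, whose pole along $z_{ij}=0$ is bounded by that in the operator product of $u_i$ and $u_j$. Second, for three quasi-primary vectors it is a multiple of
\begin{equation}\label{three}
z_{12}^{\Delta_3-\Delta_1-\Delta_2}\,z_{13}^{\Delta_2-\Delta_1-\Delta_3}\,z_{23}^{\Delta_1-\Delta_2-\Delta_3}.
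\end{equation}

\subsection{Symbols and fusion rules}
For a graded vertex algebra $V$, let $V_+$ be its part of positive weight. Let $D(V)$ be the span of all $\partial u$ and $\no{uw}$ with $u,w\in V_+$. The {\it symbol} of $u\in W_+$ is the unique $v=\sym u$ such that $u\equiv J^{(v)}$ modulo $D(\mathcal P)$. By (W1), it identifies $W_+/D(W)$ with $\g^f$.

For $u$ of weight at least one, the derivation $u_{(0)}$ preserves $D(\mathcal P)$. Together with skew-symmetry this gives
\begin{equation}\label{symbr}
\sym(u_{(0)}w)=[\sym u,\sym w].
\end{equation}
Hence $\n=\sym(I)$ is a graded ideal of $\g^f$.

\begin{lemma}\label{test}
(1) The level is collapsing if and only if $\n\supset\g^f_{<0}$.

\noindent(2) Assume that the level is conformal. Let $v\in\g^f_{-j}$, $j>0$, be an eigenvector of the Casimir operator associated with the Sugawara vector. If its eigenvalue is not $j+1$, then $v\in\n$.
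\end{lemma}

\begin{proof}
Part (1) follows by induction on the weight. For (2), let $\frac12\sum\no{c^ic_i}$ represent the Sugawara vector of $W/I$. Its mode of degree zero acts on $J^{\{v\}}$ as $\frac12\sum c^i_{(0)}c_{i(0)}$ modulo $D(W)$, and as $j+1$ modulo $I$. Now take symbols.
\end{proof}

Let $\tau_x$ be the involution of $W$ induced by $-1\in GL(E_x)$. It fixes all currents. For $a<b$, let $W[a,b]$ be the subspace on which $\tau_a=\tau_b=-1$ and all other $\tau_x$ are trivial. The next lemma is our basic fusion rule.

\begin{lemma}\label{fusion}
The weights of $W[a,b]$ are at least $1+(b-a)/2$. On the subspace of that weight the symbol map is injective.
\end{lemma}

\begin{proof}
Choose the generators to be eigenvectors of all $\tau_x$. Associate a graph with each monomial in the generators and their derivatives, by drawing an edge from $x$ to $y$ for every factor coming from $\g^f[x,y]$. Such a factor has weight at least $1+|x-y|/2$. If the monomial lies in $W[a,b]$, then $a$ and $b$ are the only vertices of odd valency, so they are joined by a path. This gives the bound, and equality holds only for a single undifferentiated generator.
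\end{proof}

\section{Adding parts of superdimension zero}

\subsection{Enlargements}
Let $U$ be purely even and let $X$ be a finite set of positive integers. Put $\wt E_x=E_x\oplus\C^{2|2}$ for $x\in X$, and $\wt E_x=E_x$ otherwise. We call this an {\it enlargement}, and mark the associated objects with a tilde. The numbers $m_x$ and the function $F$ do not change. In the {\it standard} enlargement, $X$ consists of the integers in $[1,q+1]$ that are not parts, where $q$ is the largest part.

Call a space with an odd operator $Q$ {\it free} if $\ker Q=\im Q$. Direct summands of free spaces are free, and so are their tensor products with any space on which $Q^2=0$. Write $\C^{2|2}=\C^{1|1}\oplus(\C^{1|1})^*$. An odd root vector of $gl(1|1)$ makes this space free. Summing over $x\in X$ gives an odd element $Q\in\wt\g^\natural$ with $Q^2=0$. It acts by a derivation on $\wt{\mathcal C}$, $\wt{\mathcal P}$ and $\wt W$, and we denote its kernel by a superscript $Q$.

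\begin{proposition}\label{pi}
There is a surjective graded homomorphism of vertex algebras $\pi:\wt W^Q\to W$, defined over $\C[\ka]$ and commuting with the $\tau_x$, with the following properties.
\begin{enumerate}
\item $\sym\pi(u)$ is the component of $\sym u$ in $\g$.
\item Every $v\in\g^f$ is the symbol of an element of $\wt W^Q$.
\item For generic $\ka$, $\pi(\wt L)=L$ and $\pi(\wt\omega)=\omega$.
\end{enumerate}
In particular $\pi$ preserves two-point functions, and $\pi(\wt I^Q)\subset I$.
\end{proposition}

\begin{proof}
We have an orthogonal decomposition $\wt\g=\g\oplus\mathfrak r$, where $Q$ kills $\g$ and $\mathfrak r$ is free. The cocycle of $\wt\g$ restricts to that of $\g$, so $\mathcal C$ is a vertex subalgebra of $\wt{\mathcal C}^Q$. By the PBW theorem, $\wt{\mathcal C}^Q=\mathcal C\oplus\im Q$. Since $\im Q$ is an ideal of $\wt{\mathcal C}^Q$, the projection $\pi:\wt{\mathcal C}^Q\to\mathcal C$ is a homomorphism.

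A $Q$--invariant tensor in the generators of $\wt{\mathcal C}$ is congruent, modulo $\im Q$, to its component not involving $\mathfrak r$. Therefore $\pi(\wt d)=d$, and $\pi(\wt J^{(c)})=J^{(c)}$ for $c\in\g$. By the PBW theorem again, an element of $\wt{\mathcal P}^Q$ is, modulo $Q\wt{\mathcal P}$, a normally ordered differential polynomial in the $\wt J^{(c)}$ and $\Phi_c$ with $c\in\g$. Hence $\pi(\wt W^Q)\subset W$, and (1) holds.

Filter $\wt W$ by giving degree $j+\frac12$ to $\partial^nJ^{\{v\}}$ for $v\in\wt\g^f_{-j}$. This filtration does not depend on the choice of generators, and the associated graded $Q$--module is $S(\C[\partial]\otimes\wt\g^f)$. Its cohomology is $S(\C[\partial]\otimes\g^f)$, which is purely even. So every cohomology class lifts to $\wt W^Q$. This proves (2), and the surjectivity of $\pi$ follows.

For (3), put $\delta=\pi(\wt L)-L$. By surjectivity, $\delta_{(1)}=0$ and $\delta_{(2)}W_1=0$. Skew-symmetry gives $0=\delta_{(1)}L=2\delta-\partial L_1\delta$. Thus $\delta=\partial c$ for a current $c$, and $\beta(c,\cdot)=0$. So $\delta=0$ generically. Finally, $\pi(\wt\omega)-\omega$ lies in the affine subalgebra by (1), and it commutes with all currents. Having weight $2$, it is zero.
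\end{proof}

\subsection{Two-point functions}\label{twopt}
In this subsection $U$ is again a superspace. For $\phi:E_x\to E_{x+1}$ and $\psi:E_{x+1}\to E_x$ we have
\begin{equation}\label{br}
[(\phi\otimes\iota)^-,(\psi\otimes\iota f^{j-1})^-]=([\phi,\psi]\otimes f^j)^-\qquad(j\ge1),
\end{equation}
where $[\phi,\psi]\in\End E_x\oplus\End E_{x+1}$ is the supercommutator.

\begin{lemma}\label{GG}
Let $\phi,\psi$ be even, $u=(\phi\otimes\iota)^-$ and $v=(\psi\otimes\iota)^-$. There is an absolute constant $\gamma\ne0$ such that
$$
\langle J^{\{u\}},J^{\{v\}}\rangle=\gamma\,F(x)F(x+1)\str(\phi\psi).
$$
\end{lemma}

\begin{proof}
By (W3) and Wick's formula, the left-hand side is a polynomial of degree at most two in $\ka$. Its quadratic term comes from $\partial\Phi_{[e,u]}$ and $\partial\Phi_{[e,v]}$, and equals $2\gamma(e|[u,v])\ka^2$ for an absolute constant $\gamma\ne0$. The trace of $ef$ on $\C^x$ is $(x^3-x)/6$. So by \eqref{br} this term is $\gamma\,x(x+1)\str(\phi\psi)\ka^2$.

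Fix $R$ such that $E_y=0$ for $y>R$. By (W3), every coefficient of the polynomial is a fixed linear combination of complete contractions of $u,v,e,f$, the bracket, the form and the projections onto the $\g_j$. Express these operations in $\End U$, and remove each sum over dual bases by the completeness relation of $\g(U)$. The result is a combination of products of supertraces over $U$ of words in $u,v,e,f$ and the spectral projections of $h$. There are three kinds of words.
\begin{itemize}
\item If a word contains neither $u$ nor $v$, its supertrace is linear in the $m_y$.
\item If it contains exactly one of them, its supertrace is zero.
\item If it contains both, its supertrace is a fixed multiple of $\str(\phi\psi)$.
\end{itemize}
So the left-hand side equals $n(\ka,m_1,\dots,m_R)\str(\phi\psi)$, where the polynomial $n$ depends only on $\e$, $x$ and $R$.

To find $n$, take all $E_y$ purely even, of even dimension at least $4$. If $F(x)=0$, the derived algebra of $\g(E_x)$ lies in $I$ by \eqref{beta}. Then $J^{\{u\}}\in I$, so $n=0$. The same holds if $F(x+1)=0$. These two values of $\ka$ are distinct for a Zariski dense set of $(m_y)$. Comparing leading terms gives $n=\gamma F(x)F(x+1)$.
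\end{proof}

For each $x$ such that $E_x$ has non-zero even part, choose even elements $\xi_x\in E_x$ and $\xi_x^*\in E_x^*$ with $\xi_x^*(\xi_x)=1$. Put $p_x=\xi_x\xi_x^*\in\End E_x$. Let $B_x,B_x'\in W_{3/2}$ be the vectors with symbols $(\xi_{x+1}\xi_x^*\otimes\iota)^-$ and $(\xi_x\xi_{x+1}^*\otimes\iota)^-$.

For a current $c$, the commutator formula and Lemma \ref{GG} give
$$
\beta(c,B_{x(1)}B_x')=\langle c_{(0)}B_x,B'_x\rangle=\gamma F(x)F(x+1)\big(\str(c_{x+1}p_{x+1})-\str(c_xp_x)\big).
$$
This determines $B_{x(1)}B'_x$ for generic $\ka$, hence for all $\ka$. By \eqref{F1}, \eqref{beta} and \eqref{betaId}, the solution is
\begin{equation}\label{H}
B_{x(1)}B_x'=\gamma H_x,\qquad H_x=\big(F(x)p_{x+1}-F(x+1)p_x\big)^-+\delta_{\e,0}\Id_{\le x}.
\end{equation}

\begin{proposition}\label{product}
Let $a<b$, and assume that $\xi_x,\xi_x^*$ are defined for $a\le x\le b$. If $\e\ne0$, assume also that $\xi_x^*$ is isotropic for $a<x<b$. Let $A_b,A_b'\in W[a,b]$ be the vectors of weight $1+(b-a)/2$ with symbols $(\xi_b\xi_a^*\otimes\iota)^-$ and $(\xi_a\xi_b^*\otimes\iota)^-$. Then
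$$
\langle A_b,A_b'\rangle=\pm\gamma^{b-a}F(a)F(a+1)\cdots F(b).
$$
\end{proposition}

\begin{proof}
The case $b=a+1$ is Lemma \ref{GG}. Let $a<x<b$, and write $B=B_x$, $B'=B'_x$. By Lemma \ref{fusion} and \eqref{symbr}, the vectors $A_x,A'_x$ are quasi-primary and
$$
B_{(0)}A_x=A_{x+1},\quad B'_{(0)}A'_x=-A'_{x+1},\quad B_{(0)}A_x'=B_{(1)}A'_x=B'_{(1)}A'_x=0 .
$$
Isotropy is used to see that $B_{(0)}A'_x$ has zero symbol. It follows that
$$
B_{(1)}B'_{(0)}A'_x=\big([B_{(1)},B'_{(0)}]-[B_{(0)},B'_{(1)}]\big)A'_x=(B_{(1)}B')_{(0)}A_x'.
$$
By \eqref{H}, the last vector is $\gamma F(x+1)A_x'$. Using \eqref{three} for $B,A_x,A'_{x+1}$ we get
$$
\langle A_{x+1},A'_{x+1}\rangle=\pm\langle A_x,B_{(1)}A'_{x+1}\rangle=\pm\gamma F(x+1)\langle A_x,A'_x\rangle,
$$
and the claim follows by induction.
\end{proof}

\section{Conformal levels}\label{sec-conf}

From now on $U$ is purely even. In this section we use the standard enlargement, so that $B_x,B_x'\in\wt W$ are defined for $1\le x\le q$. For $x\ge1$ consider the following rational functions of $\ka$:
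\begin{gather*}
\Delta_x=\frac{m_xF(x)+1}{2F(x)K_x}\quad(\e=0),\qquad \Delta_x=\frac{m_x-\eta_x}{2K_x}\quad(\e\ne0),\\
S_x=F(x)F(x+1)(3-2\Delta_x-2\Delta_{x+1})+\delta_{\e,0},\\
\Theta_x=F(x-1)F(x)F(x+1)(1-2\Delta_x).
\end{gather*}
Note that $\Theta_1=0$. We set $S_0=\Theta_0=0$.

\begin{lemma}\label{edge}
For generic $\ka$ and $1\le x\le q$,
$$
\langle\wt L-\wt\omega,B_{x(0)}B'_x\rangle=\tfrac\gamma2S_x,\qquad \sigma_xS_x=\Theta_{x+1}-\Theta_x .
$$
\end{lemma}

\begin{proof}
Let $u$ be quasi-primary of weight $2$, with $u_{(1)}B_x=\lambda B_x$. Then \eqref{three} gives
\begin{equation}\label{ward}
\langle u,B_{x(0)}B_x'\rangle=\lambda\langle B_x,B'_x\rangle=\lambda\gamma F(x)F(x+1).
\end{equation}
So the first formula amounts to saying that $\wt\omega_{(1)}$ acts on $B_x$ by
\begin{equation}\label{cas}
\Delta_x+\Delta_{x+1}-\frac{\delta_{\e,0}}{2F(x)F(x+1)} .
\end{equation}
The eigenvalue in question is that of the Casimir operator on $\Hom(\wt E_x,\wt E_{x+1})$. If $\e\ne0$, then $\beta+\frac12\Kil=\frac12\sum K_y\str(c_yc'_y)$, and \eqref{cas} follows from the usual Casimir eigenvalue on the natural modules.

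Let $\e=0$. Then $\beta+\frac12\Kil=\sum K_y\str(c_yc_y')+\sum M_{yy'}\str c_y\str c'_{y'}$, with $M_{yy'}=\min(y,y')-\delta_{yy'}$. The inverse of this form is
$$
\sum K_y^{-1}\Omega_y+\sum M'_{yy'}\Id_y\otimes\Id_{y'},\qquad M'=-(K+Mm)^{-1}MK^{-1}.
$$
Here $\Omega_y$ is the Casimir tensor of $gl(\wt E_y)$, and $K,m$ are the diagonal matrices with entries $K_y,m_y$. Thus the eigenvalue is a rational function of $\ka$ and the $m_y$, and we may compute it when all multiplicity spaces are purely even and non-zero. In that case $sl(m_y)$ contributes $(m_y^2-1)/(2m_yK_y)$ for $y=x,x+1$. The weight of the center is $\beta$--dual to the central component of $H_x/(F(x)F(x+1))$, so the center contributes
$$
\frac12\Big(\frac1{m_xF(x)}+\frac1{m_{x+1}F(x+1)}-\frac1{F(x)F(x+1)}\Big).
$$
The sum of these contributions is \eqref{cas}.

For the second formula, \eqref{F2} gives
$$
\frac{\Theta_{x+1}-\Theta_x}{F(x)F(x+1)}=(K_{x+1}+\sigma_x)(1-2\Delta_{x+1})-(K_x-\sigma_x)(1-2\Delta_x).
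$$
Now substitute $K_y(1-2\Delta_y)=F(y)-\eta_y-\delta_{\e,0}/F(y)$, and note that $F(y)-\eta_y$ increases by $\sigma_x$ from $y=x$ to $y=x+1$.
\end{proof}

\subsection{Specialization of the level}
Fix $\ka_0\ne0$ satisfying (C1). The vector $\omega$ has a pole at $\ka_0$ when $\beta$ degenerates on the center of $\g^\natural$, and we must remove this pole. Let $Z$ be the set of parts $z$ with $F(z)=0$ at $\ka_0$ such that either $\e=0$ and $z$ is not the smallest part, or $\g(E_z)=so(2)$. For $z\in Z$ define a central element of $\wt\g^\natural$ by
$$
\varpi_z=\Id_{\le z-1}-\frac{\sigma_{z-1}(\ka_0)}{m_z}\Id_z\quad(\e=0),\qquad \varpi_z=\mathrm{diag}(1,-1)\in so(2)\quad(\e\ne0).
$$

\begin{lemma}\label{null}
At $\ka_0$ the $\varpi_z$ lie in the radical of $\beta$ on $\wt\g^\natural$. Their components in $\g$ form a basis of the radical of $\beta$ on the center of $\g^\natural$. For all $\ka$ they are mutually orthogonal, and
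$$
\beta(\varpi_z,\varpi_z)=F(z)\,\frac{\sigma_{z-1}(\ka_0)\sigma_z(\ka_0)}{m_z}\quad(\e=0),\qquad \beta(\varpi_z,\varpi_z)=F(z)\quad(\e\ne0).
$$
\end{lemma}

\begin{proof}
For $\e\ne0$ this is clear from \eqref{beta}. Let $\e=0$. By monotonicity $|Z|\le1$. At $\ka_0$ we have $\sigma_{z-1}=N_{z-1}/z>0$, and \eqref{beta}, \eqref{betaId} give $\beta(\cdot,\varpi_z)=0$. Hence $\beta(\varpi_z,\varpi_z)=(\ka-\ka_0)(\varpi_z|\varpi_z)$, which is the stated value.

Let $s$ be the number of parts. The determinant of $\beta$ on the center of $\g^\natural$ has degree $s$ in $\ka$. It vanishes at $\ka=0$, where the identity is in the radical. It also vanishes at the $s-1$ distinct positive values of $\ka$ just considered. So these are all its roots, and they are simple.
\end{proof}

Put $\omega_z=\no{\varpi_z\varpi_z}/(2\beta(\varpi_z,\varpi_z))$ and $\omega'=\omega-\sum_{z\in Z}\pi(\omega_z)$. Then $\omega'$ is the Sugawara vector of the orthocomplement of the $\pi(\varpi_z)$ in $\g^\natural$. This orthocomplement does not depend on $\ka$. By (C1) and Lemma \ref{null}, $\omega'$ is regular at $\ka_0$, and there it represents the Sugawara vector of $W/I$.

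At $\ka_0$, the quasi-primary vector $L-\omega'$ commutes with the currents modulo $I$, so it is orthogonal to $D(W)_2$. Pairing with it is therefore a linear form on $\g^f_{-1}$. This form is invariant under the product of the full groups $GL(E_a)$, $O(E_a)$ or $Sp(E_a)$. Hence it vanishes on the blocks $\g^f[a,b]$ with $a\ne b$, and on $\g^f[b,b]$ it is given by
$$
(\phi\otimes f)^-\longmapsto\tfrac\gamma2\,P_b\operatorname{tr}\phi
$$
for a number $P_b$. Put $P_0=P_1=0$. We conclude that {\it $\ka_0$ is conformal if and only if $P_b=0$ for all parts $b$}.

Let $\mu_{x,z}$ be the scalar by which $(\varpi_z)_{(0)}^2$ acts on $B_x$. It vanishes unless $x\in\{z-1,z\}$. Put $R_0=0$ and
$$
R_x=F(x)F(x+1)\sum_{z\in Z}\frac{\mu_{x,z}}{\beta(\varpi_z,\varpi_z)} .
$$

\begin{proposition}\label{P}
For every part $b$ we have $\displaystyle P_b=\lim_{\ka\to\ka_0}\sum_{x<b}(S_x+R_x)$.
\end{proposition}

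\begin{proof}
Let $b\ge2$ and work over $\C[\ka]$. By Proposition \ref{pi} there is $T\in\wt W_2^Q$ with symbol $(p_b\otimes f)^-$. By \eqref{br},
$$
T=\sum_{x=1}^{b-1}B_{x(0)}B'_x+\delta,\qquad\delta\in D(\wt W)_2 .
$$
For generic $\ka$ we have $\langle L-\omega',\pi(T)\rangle=\langle\wt L-\wt\omega+\sum_z\omega_z,T\rangle$. By Lemma \ref{edge} and \eqref{ward}, the term $B_{x(0)}B'_x$ contributes $\frac\gamma2(S_x+R_x)$.

It remains to show that $\delta$ contributes nothing in the limit. It is orthogonal to $\wt L-\wt\omega$. Since $\varpi_z$ is central, for currents $c,c'$ we have
$$
\langle\omega_z,\partial c\rangle=0,\qquad\langle\omega_z,\no{cc'}\rangle=\frac{\beta(\varpi_z,c)\beta(\varpi_z,c')}{\beta(\varpi_z,\varpi_z)} .
$$
The last expression tends to zero by Lemma \ref{null}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Condition (C1) is part of the definition of a conformal level, so we assume it. For a part $a$,
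$$
\Theta_a=F(a-1)F(a+1)\cdot\begin{cases}(F(a)^2-1)/K_a&\text{if }\e=0,\\ F(a)(F(a)-\eta_a)/K_a&\text{if }\e\ne0.\end{cases}
$$
The denominator cancels when $\g(E_a)$ is $gl(1)$, $so(1)$ or $so(2)$, so $\Theta_a$ is regular at $\ka_0$. Put $\vartheta_a=\Theta_a(\ka_0)$ for $a\notin Z$, and $\vartheta_a=0$ for $a\in Z\cup\{0\}$. Then $\vartheta_a=0$ exactly when $a$ satisfies (C2). Here one uses that, if $\e=0$ and $a$ is the smallest part, $F(a)=0$ implies $F(a-1)=0$.

For $z\in Z$, put $t_z=1/m_z$ if $\e=0$ and $t_z=1$ otherwise. By Lemma \ref{null} and \eqref{F2}, at $\ka_0$ the part $z$ contributes $-t_z\sigma_z$ to $R_{z-1}$ and $t_z\sigma_{z-1}$ to $R_z$, while $\Theta_z=t_z\sigma_{z-1}\sigma_z$. The first of these is needed only for $z\ge2$.

Let $a<b$ be consecutive elements of the set consisting of $0$ and the parts. Then $\sigma_x=\sigma_a$ for $a\le x<b$. Lemma \ref{edge} and Proposition \ref{P} now give, at $\ka_0$,
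\begin{equation}\label{tele}
\sigma_a(P_b-P_a)=\vartheta_b-\vartheta_a .
\end{equation}
So conformality implies (C2). Conversely, (C2) implies that $P_b=P_a$ whenever $\sigma_a\ne0$.

Assume now (C2) and $\sigma_a=0$. It remains to prove that $P_b=P_a$ if and only if $b=a+1$ and $F(a)=0$, since this is condition (C3). By \eqref{F1} and \eqref{F2},
$$
F(x)=\rho+\eta_x\quad(a\le x\le b),\qquad\rho=\e-N_a,\qquad F(b+1)=K_b .
$$
For $a<x<b$ and generic $\ka$, the terms containing $\Delta_x$ in $S_{x-1}+S_x$ add up to $-4\Delta_xF(x)K_x$. This equals $-2$ if $\e=0$ and $2\eta_xF(x)$ otherwise. There are three cases.

\smallskip\noindent(1) $\e=0$, $a=0$. For generic $\ka$ we have $F(b-1)=(b-1)\sigma_0$. Hence $P_b=\lim\Theta_b/\sigma_0=1-b$, which vanishes only for $b=1$.

\smallskip\noindent(2) $\e=0$, $a>0$. Here $F(a)=\rho<0$, and (C1), (C2) at $b$ force $\rho=-1$. Therefore
$$
P_b-P_a=2(b-a)+2+2\Delta_aF(a)+2\Delta_bF(b).
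$$
Each of the last two terms is $\pm1$, so $P_b\ne P_a$.

\smallskip\noindent(3) $\e\ne0$. Now (C1), (C2) at $b$ force $\rho\in\{0,\pm1\}$. The $R_x$ cancel the terms containing $\Delta_z$ for $z\in Z$. Put $\Delta'_y=0$ for $y\in Z\cup\{0\}$, and $\Delta'_y=\Delta_y(\ka_0)$ for the other parts. Then
$$
P_b-P_a=(\rho^2-1)\big(3(b-a)-2\Delta'_a-2\Delta'_b\big)+2\sum_{a<x<b}\eta_xF(x).
$$
If $\rho=0$, then $F(a)\ne0$ and $2\Delta'_a,2\Delta'_b\in\{0,1\}$. Hence $P_b-P_a\le a-b<0$.

If $\rho=\pm1$, then $P_b-P_a$ is four times the number of $x$ with $a<x<b$ and $F(x)\ne0$. Moreover, either $a=0$, or $\e=1$ and $N_a=2$. In the latter case $a=1$, since $m_2$ is even. In both cases $F(a)=0\ne F(a+1)$. So $P_b=P_a$ exactly when $b=a+1$. \qed

\section{Collapsing levels}

\subsection{First necessary conditions}

\begin{lemma}\label{collconf}
A collapsing level is conformal.
\end{lemma}

\begin{proof}
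At a collapsing level, a vector of $W/I$ commuting with the currents is central, so it is killed by $L_0$ and $L_2$. If $\g(E_a)$ is non-abelian and $K_a=0$, the Segal--Sugawara vector of its derived algebra is such a vector. But $L_2$ maps it to a non-zero multiple of $F(a)\vac\ne0$. Thus (C1) holds. The same observation, applied to $L-\omega'$, gives $L-\omega'\in I$.
\end{proof}

\begin{lemma}\label{offdiag}
Let $a<b$ be parts. If $F(a)F(a+1)\cdots F(b)=0$, then $\g^f[a,b]\subset\n$. Otherwise the level is not collapsing.
\end{lemma}

\begin{proof}
Enlarge at all $x$ with $a<x<b$, so that Proposition \ref{product} applies to $\wt W$. The vectors $QA_b$ and $QA'_b$ have zero symbol, so they vanish by Lemma \ref{fusion}. Hence $\pi(A_b),\pi(A_b')\in W[a,b]$ have two-point function $\pm\gamma^{b-a}F(a)\cdots F(b)$. If this is non-zero, then $\tau_a$ acts non-trivially on $W/I$. Since $\tau_a$ fixes the currents, the level is not collapsing.

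Suppose that the product vanishes. The two-point function on the lowest weight space of $W[a,b]$ is invariant under the full groups of $E_a$ and $E_b$. By Schur's lemma it is determined by $\langle\pi(A_b),\pi(A'_b)\rangle$, so it is zero. Thus $\n$ contains the elements \eqref{gf} of $\g^f[a,b]$ with $j=0$. Repeated brackets with $\Id_{E_a}\otimes f\in\g^f$ give all the others.
\end{proof}

So (C4) is necessary. To prove that (C5) is necessary, let $a$ be a part as in (C5) with $F(a-1)F(a+1)\ne0$. In particular $a\ge2$. In the next two subsections we show that the level is not collapsing, using the standard enlargement.

\subsection{The case $\g(E_a)=so(2)$, $F(a)=1$}
Let $\zeta^\pm$ be an isotropic basis of $E_a$, of charges $\pm1$ under $so(2)$. Identify $\wt E_x^*$ with $\wt E_x$, and the component of degree $-1/2$ of $\wt\g^f[x,x+1]$ with $\wt E_x\otimes\wt E_{x+1}$. Let $Y_1,\dots,Y_4\in\wt W_{3/2}$ have symbols
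$$
\xi_{a-1}^*\otimes\zeta^+,\quad\xi_{a-1}\otimes\zeta^+,\quad\zeta^-\otimes\xi_{a+1},\quad\zeta^-\otimes\xi^*_{a+1}.
$$
By \eqref{gf}, vectors of charge $\pm2$ have weight at least $2$. In weight $2$ each of these two charge spaces is one-dimensional and even, so it is killed by $Q$. By this and Lemma \ref{fusion}, any two distinct $Y_i$ have at most a simple pole in their operator product. Their four-point function has degree $-6$, so it equals $C/\prod_{i<j}z_{ij}$ for a constant $C$. Taking residues in two ways gives
$$
\langle Y_{1(0)}Y_2,Y_{3(0)}Y_4\rangle=\pm\langle Y_{1(0)}Y_3,Y_{2(0)}Y_4\rangle .
$$
By Proposition \ref{product}, the right-hand side is a non-zero multiple of $F(a-1)F(a)F(a+1)$. Hence $\pi(Y_{1(0)}Y_2)\notin I$. This vector has charge $2$ and all currents have charge $0$, so the level is not collapsing.

\subsection{The case $\g(E_a)=gl(2)$, $F(a)=-1$}
We first let $\ka$ be generic. Let $\zeta_1,\zeta_2$ be a basis of $E_a$, and put $e_+=\zeta_1\zeta_2^*$, $e_-=\zeta_2\zeta_1^*$. Let $Y_1,\dots,Y_4\in\wt W_{3/2}$ have symbols
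$$
\zeta_1\xi_{a-1}^*\otimes\iota,\quad\xi_{a-1}\zeta_2^*\otimes\iota,\quad\zeta_2\xi_{a+1}^*\otimes\iota,\quad\xi_{a+1}\zeta_1^*\otimes\iota .
$$
As in the proof of \eqref{H}, we get $Y_{1(1)}Y_2=\alpha e_+$ and $Y_{3(1)}Y_4=\alpha'e_-$, where $\alpha=\pm\gamma F(a-1)$ and $\alpha'=\pm\gamma F(a+1)$. By Lemma \ref{fusion}, $Y_1$ commutes with $Y_3$, and $Y_2$ commutes with $Y_4$. The pairs $Y_2,Y_3$ and $Y_1,Y_4$ have at most simple poles. By homogeneity the four-point function is
$$
\frac{C}{z_{12}^2z_{34}^2z_{23}z_{14}} .
$$
Expanding it in $z_{12}$ and $z_{34}$ gives $C=\alpha\alpha'F(a)$ and $\langle Y_{1(0)}Y_2,Y_{3(0)}Y_4\rangle=-C$.

Extend the chosen vectors to homogeneous bases, compatibly with the chosen covectors. Let $\mathfrak t$ consist of the diagonal elements of $\wt\g^\natural$ that commute with $e_\pm$. Let $\mu,\nu\in\mathfrak t$ be $\beta$--dual to the $\mathfrak t$--weights of $Y_1$ and $Y_3$. They are obtained from
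$$
\frac{H_{a-1}}{F(a-1)F(a)}\quad\text{and}\quad\frac{-H_a}{F(a)F(a+1)}
$$
by replacing $p_a$ with $\frac12\Id_a$. In particular $\beta(\mu,\nu)=1/(2F(a))$. Define
$$
T=Y_{1(0)}Y_2-\alpha\big(\tfrac12\partial e_++\no{\mu e_+}\big),\qquad T'=Y_{3(0)}Y_4-\alpha'\big(\tfrac12\partial e_-+\no{\nu e_-}\big).
$$
The vector $T$ is killed by $L_1$, by $e_{+(0)}$, and by $c_{(1)}$ for $c\in\mathfrak t$. So it is orthogonal to $\partial e_-$, to $e_{+(0)}\no{e_-e_-}$ and to all $\no{ce_-}$. These span the weight space of $D(\wt W)_2$ opposite to that of $T$. Thus $T$ is orthogonal to $D(\wt W)_2$, and so is $T'$. Since $\langle\partial e_+,\partial e_-\rangle=-6F(a)$, we obtain
\begin{equation}\label{TT}
\langle T,T'\rangle=-C+\tfrac32C-\beta(\mu,\nu)C=\tfrac12\alpha\alpha'\big(F(a)-1\big).
\end{equation}
The vectors $QT$ and $QT'$ lie in $D(\wt W)_2$ and are orthogonal to it. The two-point function on this space is generically non-degenerate, so $QT=QT'=0$.

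All these vectors are regular at our level, because $F(a-1)F(a)F(a+1)\ne0$ there. At that level $\pi(T)$ is orthogonal to $D(W)_2+I_2$, but not to $\pi(T')$, by \eqref{TT}. Hence $W_2\ne D(W)_2+I_2$, and the level is not collapsing.

\subsection{End of the proof of Theorem \ref{T2}}

\begin{lemma}\label{neighbour}
Let $\e\ne0$. Let $a\ge2$ be a part, and assume that $F(z)=0$ for $z=a-1$ or $z=a+1$. Then $(\phi\otimes f^j)^-\in\n$ for all $\phi\in sl(E_a)$ and $j\ge1$.
\end{lemma}

\begin{proof}
Enlarge at $z$ only. By \eqref{beta}, the ideal $\wt\n$ contains $\g(\wt E_z)$, and hence all blocks $\wt\g^f[z,y]$ with $y\ne z$. By \eqref{br} it contains $(\phi\otimes f^j)^-$ for all $j\ge1$ and all $\phi\in\End E_a\oplus\End\wt E_z$ of supertrace zero. This has two consequences: the elements in the statement lie in $\wt\n$, and $\wt\g^f=\g^f+\wt\n$.

The second consequence and Proposition \ref{pi}\,(2) give $\wt W=\wt W^Q+\wt I$, by induction on the weight. Hence $D(\wt W)\subset D(\wt W^Q)+\wt I$. Now let $v\in\g^f\cap\wt\n$ and choose $u\in\wt W^Q_+$ with symbol $v$. Then $u\in D(\wt W)+\wt I$, so $u-\delta\in\wt I^Q$ for some $\delta\in D(\wt W^Q)$. The element $\pi(u-\delta)$ lies in $I$ and has symbol $v$.
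\end{proof}

We have shown that the conditions of Theorem \ref{T2} are necessary. Assume that they hold. By Lemma \ref{test}\,(1), we must prove that $\g^f_{<0}\subset\n$. The blocks $\g^f[a,b]$ with $a\ne b$ lie in $\n$ by (C4) and Lemma \ref{offdiag}. The $\g^\natural$--invariants of $\g^f_{<0}$ lie in $\n$ by Lemma \ref{test}\,(2). There remain the non-trivial irreducible components of negative degree in $\g^f[a,a]$, for $a\ge2$ and $m_a\ge2$. By (C2), one of the following cases occurs.

\smallskip\noindent(1) $F(a)=0$. Then $\n$ contains $sl(E_a)$ if $\e=0$, and $\g(E_a)$ otherwise. Being an ideal, it contains all these components.

\smallskip\noindent(2) $\e\ne0$ and $F(a-1)F(a+1)=0$. Apply Lemma \ref{neighbour}.

\smallskip\noindent(3) $\e=0$ and $F(a-1)F(a+1)=0$. By monotonicity, $F(a-1)$ and $F(a+1)$ are not both zero. Their sum is $2K_a-m_a$ by \eqref{F2}, so $m_a/K_a\ne2$. But $m_a/K_a$ is the Casimir eigenvalue on $sl(E_a)\otimes f$. So this space lies in $\n$ by Lemma \ref{test}\,(2), and it generates all the $sl(E_a)\otimes f^j$ with $j\ge1$.

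\smallskip\noindent(4) $F(a-1)F(a+1)\ne0$, and either $\e=0$, $F(a)=\pm1$, or $\e\ne0$, $F(a)=\eta_a$. The Casimir eigenvalues of the components are among $m_a/K_a$ and $(m_a-2\eta_a)/K_a$. They are therefore at most
$$
\frac{m_a}{m_a\pm1},\qquad\frac{m_a}{m_a-1},\qquad\frac{m_a+2}{m_a+1}
$$
for $gl(m_a)$, $so(m_a)$ and $sp(m_a)$ respectively. By (C5) these numbers are smaller than $2$, and Lemma \ref{test}\,(2) applies. \qed

\section{Explicit families}

\subsection{The case $\g=sl(N)$}

\begin{proof}[Proof of Theorem \ref{T3}]
Assume (C1)--(C5). If $\sigma_0=0$, then $1$ is a part by (C3). So, by monotonicity, $F$ vanishes at no more than one positive integer.

Suppose that it vanishes at none. By (C4) the partition is $(q^m)$. By (C2) and (C5), either $F(q)=1$, or $F(q)=-1$ and $m\ge3$. These are family (3) with $r=0$ and family (4).

Suppose that $F(z)=0$ with $z\ge1$. By (C4) there is at most one part $a<z$ and at most one part $b>z$. If there is no part below $z$, then $\sigma_0=0$, so $z=1$ and $1$ is a part. Otherwise $F(a)<0$, and (C2) leaves three possibilities: $a=1$, $a=z-1$, or $F(a)=-1$ with $m_a\ge2$. In the last case $F(a+1)=m_a-1-1/a\ge0$, so again $a=z-1$.

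If there is no part above $z+1$, then $\ka=(N-m_{z+1})/z$, and we obtain families (1) and (2). If $b\ge z+2$, then (C2) gives $1=F(b)=(b-z)N_z/z$. Hence $m_z=0$ and $am_a(b-z)=z$. Thus $a$ divides $z$, which forces $a=1$. With $r=m_1$ we get $b=(r+1)(b-z)$ and $\ka=(N+1)/b$. This is family (3).

Conversely, in family (4), and in family (3) with $r=0$, we have $F(q)=\pm1$ and $\sigma_0=\pm1/q$, and all the conditions hold. In the remaining cases $F$ has a positive zero $z$, equal to $rq/(r+1)$ in family (3). Then (C2), (C4) and (C5) are immediate. Let $a$ be the smallest part. We have $\sigma_a>0$, and $\sigma_0=0$ only if $z=a=1$. This gives (C3). Finally, $K_b>0$ for all parts $b\ge z$, while \eqref{F2} gives $K_a=\sigma_a$ if $a=1$ and $K_a=-\sigma_0$ if $a=z-1$. So (C1) holds.
\end{proof}

\subsection{Some examples}

\begin{remark}
In type $A$ a collapsing $W$--algebra has at most three distinct parts. In the other types there can be more. Take $\g=sp(N)$ and the partition $(4^m,3^l,2,1^2)$, with $l$ even and $m\ge5$. For $k+h^\vee=(m+l+2)/2$ one finds $F(1)=-3$, $F(2)=F(3)=0$ and $F(4)=l+4$. Theorem \ref{T2} then identifies the $W$--algebra with a product of simple affine vertex algebras:
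$$
W_k(sp(N),f)\cong V_{-3/2}(sl(2))\otimes V_{l+4}(so(m)).
$$
\end{remark}

\begin{remark}
Equality of central charges does not imply conformality. For the partition $(4,2)$ in $sl(6)$, the central charge is $1-(3\ka-5)(22\ka-42)/\ka$. It equals that of the Heisenberg subalgebra for $\ka=5/3$ and for $\ka=21/11$. The first level is collapsing, and belongs to family (2). The second violates (C2).
\end{remark}

\begin{remark}
The isomorphism $sl(4)\cong so(6)$ exchanges the roles of (C4) and (C5). It matches the partitions $(3,1)$ and $(3,3)$. On both sides the conformal levels are $\ka=4/3,\,3/2,\,5/3$. The last one is not collapsing, by (C4) in $sl(4)$ and by (C5) in $so(6)$. It also matches $(2,2)$ and $(3,1^3)$, whose conformal levels are $\ka=4/3,\,5/2,\,3/2$. Again the last one is not collapsing, now by (C5) in $sl(4)$ and by (C4) in $so(6)$.
\end{remark}

\begin{thebibliography}{99}

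\bibitem{A7} D.~Adamovi\'c, T.~Arakawa, T.~Creutzig, A.~R.~Linshaw, A.~Moreau, P.~M\"oseneder Frajria, P.~Papi, {\it $W$--algebras as conformal extensions of affine VOAs}, 2025.

\bibitem{AKMPP} D.~Adamovi\'c, V.~G.~Kac, P.~M\"oseneder Frajria, P.~Papi, O.~Per\v se, {\it Conformal embeddings of affine vertex algebras in minimal $W$--algebras I: structural results}, J. Algebra {\bf 500} (2018), 117--152.

\bibitem{AMP1} D.~Adamovi\'c, P.~M\"oseneder Frajria, P.~Papi, {\it New approaches for studying conformal embeddings and collapsing levels for $W$--algebras}, Int. Math. Res. Not. (2023).

\bibitem{AMP2} D.~Adamovi\'c, P.~M\"oseneder Frajria, P.~Papi, {\it On some conjectures about collapsing levels of hook-type and rectangular $\mathcal W$--algebras}, arXiv:2612.03991.

\bibitem{AMPP} D.~Adamovi\'c, P.~M\"oseneder Frajria, P.~Papi, O.~Per\v se, {\it Conformal embeddings in affine vertex superalgebras}, Adv. Math. {\bf 360} (2020).

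\bibitem{AvEM} T.~Arakawa, J.~van Ekeren, A.~Moreau, {\it Singularities of nilpotent Slodowy slices and collapsing levels of $W$--algebras}, Forum Math. Sigma {\bf 12} (2024).

\bibitem{DSK} A.~De Sole, V.~G.~Kac, {\it Finite vs affine $W$--algebras}, Jpn. J. Math. {\bf 1} (2006), 137--261.

\bibitem{DS} M.~Duflo, V.~Serganova, {\it On associated variety for Lie superalgebras}, arXiv:math/0507198.

\bibitem{EP} L.~Eberhardt, T.~Proch\'azka, {\it The Grassmannian VOA}, J. High Energy Phys. (2020).

\bibitem{FS} B.~L.~Feigin, A.~M.~Semikhatov, {\it $W_n^{(2)}$ algebras}, Nuclear Phys. B {\bf 698} (2004), 409--449.

\bibitem{GS} M.~Gorelik, V.~Serganova, {\it Integrable modules over affine Lie superalgebras $sl(1|n)^{(1)}$}, Comm. Math. Phys. {\bf 364} (2018), 635--654.

\bibitem{KMP} V.~G.~Kac, P.~M\"oseneder Frajria, P.~Papi, {\it Invariant Hermitian forms on vertex algebras}, Commun. Contemp. Math. {\bf 24} (2022).

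\bibitem{KRW} V.~G.~Kac, S.-S.~Roan, M.~Wakimoto, {\it Quantum reduction for affine superalgebras}, Comm. Math. Phys. {\bf 241} (2003), 307--342.

\bibitem{KW} V.~G.~Kac, M.~Wakimoto, {\it Quantum reduction and representation theory of superconformal algebras}, Adv. Math. {\bf 185} (2004), 400--458; corrigendum, {\bf 193} (2005), 453--455.

\bibitem{Li} H.~Li, {\it Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra {\bf 96} (1994), 279--297.

\bibitem{XY} D.~Xie, W.~Yan, {\it 4d $\mathcal N=2$ SCFTs and lisse $W$--algebras}, J. High Energy Phys. {\bf 04} (2021), 271.

\end{thebibliography}
\end{document}
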